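\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\dv}{div}

\title{\bfseries Terminal F-theory Uplifts over Singular Threefolds:\\[4pt]
\Large Classification of S-folds, Farey Splitting and the D3-brane Tadpole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We determine which singular threefolds carry a Weierstrass Calabi--Yau fourfold with terminal singularities. The base must be terminal with local indices at most six, and this is sufficient when $-6K$ is globally generated. The singularities of the fourfold are terminal quotient singularities exactly for the O3-planes, the S-folds of order $3,4,6$, and two $\ZZ_5$ configurations with a cuspidal fiber. A quotient point of any index $k\geq7$ splits, by a crepant transformation of the fourfold, into points of this list, according to its position in the Farey sequence of order six. This gives a closed formula for the stringy Euler characteristic, and so for the D3-brane tadpole, for an arbitrary collection of terminal quotient points. We also show that every elliptic Calabi--Yau fourfold with a section has a model over a terminal base with indices at most six. Compact examples with $\ZZ_5$ and $\ZZ_6$ S-folds show that this bound is sharp.
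\end{abstract}

\tableofcontents

\section{Introduction}

\subsubsection*{Summary of the Results}

Morgensztern, Fierro Cota and Mininno recently gave sufficient conditions for embedding O3-planes and S-folds in compact F-theory \cite[Theorem 1]{MFM}. Their base $B$ is a projective threefold with $h^i(\OO_B)=0$ for $i>0$, with $-4K_B$ and $-6K_B$ globally generated, and with terminal quotient points of order $k\in\{2,3,4,6\}$. They show that the general Weierstrass model $Y\to B$ is a Calabi--Yau fourfold with isolated terminal quotient singularities, and that each singular point of $B$ corrects the Euler characteristic by $12(1-1/k)$. Throughout, the discriminant avoids the singular points of $B$.

We remove the restrictions on the order of these points, on their analytic type and on the position of the discriminant.

\begin{itemize}
\item Theorem~\ref{thm:class} gives conditions that are necessary as well as sufficient. Terminal uplifts occur over terminal points of index at most six, quotient or not, and over no others. The order $k=5$ must be added to the list of \cite{MFM}. For tuned models there is a weighted version of the $(4,6)$ criterion.
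\item Theorem~\ref{thm:split} treats every quotient point $\frac1k(b,1,-1)$ with $k\ge7$. An explicit modification of the base splits it into points of index at most six and leaves the fourfold unchanged up to crepant birational equivalence.
\item Theorem~\ref{thm:all} shows that every elliptic Calabi--Yau fourfold with a section has a model over a terminal base with indices at most six.
\item Theorem~\ref{thm:tadpole} computes the tadpole under the global hypotheses of \cite{MFM}, now for quotient points of all orders. With $0<b\le k/2$,
\begin{equation}\label{eq:main}
\frac{\chi_{\st}(Y)}{24}=30\,\chi(B,-K_B)-78+\sum_{(b,k)}\Phi(b,k),
\end{equation}
where the sum runs over the singular points of $B$ and
\begin{equation}\label{eq:Phi}
\Phi(b,k)=\min\Bigl\{10b,\ \frac{35b+k}{4},\ \frac{27b+3k}{4},\ 3b+2k\Bigr\}.
\end{equation}
\end{itemize}

\subsubsection*{Overview}

S-folds of order $3,4,6$ were introduced as local backgrounds in \cite{GR,AT} and combined with seven-branes in \cite{AGS}. The local $\ZZ_5$ quotient of a type $II$ seven-brane is due to \cite{GMTZ}, and quotients with less supersymmetry are studied in \cite{GS}. These works start from a chosen local quotient, whereas we derive the possibilities from the singularities of the fourfold. On the compact side, O3-planes appear in the uplifts of \cite{HM}, and bases with terminal singularities are common in the toric ensemble of \cite{TWY}. The Euler characteristic over a smooth base was computed in \cite{SVW}.

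For elliptic Calabi--Yau threefolds with a section, the base can be taken smooth \cite{Grassi,Gross}. In higher dimensions, good models of the base come from the minimal model program applied to the discriminant \cite{Nakayama,GW}. Lemma~\ref{lem:disc} and the construction in Theorem~\ref{thm:all} follow this standard method, and the new point there is the sharp bound on the index. The induction in part 4 of Theorem~\ref{thm:class} is modeled on Kawamata's study of terminal quotient points \cite{Kaw96}. The numerical operation in Theorem~\ref{thm:split} is the unpacking of baskets of Chen and Chen \cite{CC}, who used it to compare plurigenera and related it to Kawamata blow-ups. We show that unpacking to order six is what resolves a Weierstrass fourfold to an orbifold with terminal singularities.

\subsubsection*{Structure of the Paper}

Section~\ref{sec:review} fixes conventions and relates discrepancies on $Y$ to vanishing orders on $B$. Section~\ref{sec:uplifts} proves the three geometric theorems, and Section~\ref{sec:tadpole} derives the tadpole formula. Section~\ref{sec:examples} contains compact examples, and we conclude in Section~\ref{sec:concl}.

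\section{Review of Weierstrass Models over Singular Bases}\label{sec:review}

We work over $\CC$. The discrepancy of a divisor $E$ over a pair $(B,D)$ is written $a(E;B,D)$, as in \cite{KM}. A \emph{crepant divisor} is an exceptional divisor of discrepancy zero.

\subsection{The Global Model and its Local Covers}

Let $B$ be a normal variety with $K_B$ $\QQ$-Cartier. Let $f$ and $g$ be sections of the reflexive sheaves $\OO_B(-4K_B)$ and $\OO_B(-6K_B)$, with $\Delta=4f^3+27g^2\not\equiv0$.

The \emph{index} of $P\in B$ is the least $k$ such that $kK_B$ is Cartier at $P$. A neighborhood of $P$ is a quotient $\tilde U/\ZZ_k$ of its index-one cover. This cover is \'etale in codimension one and has a single point $0$ over $P$. Its canonical sheaf has a generator $\omega$, and we choose the generator of $\ZZ_k$ so that $\omega$ has character $1$. Write $f=\tilde f\omega^{-4}$ and $g=\tilde g\omega^{-6}$, and let $\tilde Y\subset\tilde U\times\PP^2$ be the family of cubics
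\begin{equation}\label{eq:W}
y^2=x^3+\tilde fx+\tilde g .
\end{equation}
The characters of $\tilde f,\tilde g,x,y$ are $4,6,2,3$ modulo $k$. The quotients $\tilde Y/\ZZ_k$ glue to the \emph{Weierstrass model} $\pi:Y\to B$ \cite{Nakayama,MFM}. It is projective over $B$, with one-dimensional fibers.

The family $\tilde Y$ is flat over a normal base, with reduced Cohen--Macaulay fibers and smooth generic fiber. Hence $\tilde Y$ and $Y$ are normal. The form $\Omega=\omega\wedge dx/y$ is invariant and independent of $\omega$, and $\ZZ_k$ acts freely in codimension one. So $\Omega$ trivializes $\omega_Y$, and the discrepancy of a divisor $F$ over $Y$ is $\ord_F\Omega$. A birational map that identifies these forms is called \emph{crepant}.

\subsection{Terminal Threefold Points}

We use the following facts about a terminal threefold $B$.

\begin{enumerate}
\item[(T1)] The singular points are isolated, and their index-one covers are smooth or hypersurface singularities. The quotient points are those with a smooth cover. They have the form $\frac1k(1,a,-a)$ with $\gcd(a,k)=1$ \cite{Reid}. Changing the generator, we can write such a point as $\frac1k(b,1,-1)$ with $0<b\le k/2$, and we say that it has \emph{type} $(b,k)$. Type $(0,1)$ means a smooth point.
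\item[(T2)] Over a point of index $k>1$ there is a divisor of discrepancy $1/k$ \cite{Kaw93}.
\item[(T3)] Near any point there is a section $s$ of $\OO_B(-K_B)$ whose divisor has at worst a Du Val singularity \cite[\S6]{Reid}. By inversion of adjunction \cite[Theorem 5.50]{KM}, the pair $(B,\dv s)$ is plt. Its discrepancies are integers, so $a(E;B,\dv s)\ge0$ for every exceptional $E$.
\item[(T4)] Let $B$ be projective with only quotient points and $\chi(\OO_B)=1$, and let $\mathcal B$ be the associated orbifold. Then \cite[\S10]{Reid}
\begin{equation}\label{eq:RR}
\int_{\mathcal B}c_1c_2=24-\sum\Bigl(k-\frac1k\Bigr),\qquad
\chi(B,-K_B)=\frac{(-K_B)^3}2+3-\sum\frac{b(k-b)}{2k}.
\end{equation}
\end{enumerate}

\subsection{Discrepancies from Vanishing Orders}

Let $E$ be a prime divisor on a smooth birational model $B_1$ of $B$. Regard $f$ and $g$ as rational sections of $-4K_{B_1}$ and $-6K_{B_1}$, and put
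\begin{equation}\label{eq:beta}
\beta(E)=-\min\Bigl\{\frac{\ord_Ef}4,\frac{\ord_Eg}6\Bigr\}
=\max\bigl\{a(E;B,\tfrac14\dv f),\ a(E;B,\tfrac16\dv g)\bigr\}.
\end{equation}
A term is omitted if its section vanishes identically. The first expression shows that $\beta(E)\in\frac14\ZZ\cup\frac16\ZZ$. The second shows that $a(E;B)\ge\beta(E)$. Therefore
\begin{equation}\label{eq:gap}
\beta(E)>0\quad\Longrightarrow\quad a(E;B)\ge\tfrac16 .
\end{equation}

\begin{lemma}\label{lem:disc}
Let $F$ be a divisor over $Y$ that does not dominate $B$. Then $\ord_F$ restricts on $\CC(B)$ to $r\ord_E$ for some divisor $E$ over $B$ and some integer $r\ge1$, and
\begin{equation}\label{eq:disc}
\ord_F\Omega\ \ge\ r\lceil\beta(E)\rceil .
\end{equation}
For each $E$ there is a divisor $F_E$ with $r=1$ for which equality holds. In particular:
\begin{enumerate}
\item[(i)] $Y$ is canonical if and only if $\beta(E)>-1$ for all $E$.
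\item[(ii)] If $Y$ is canonical, then every crepant divisor dominates a divisor of $B$ if and only if $\beta(E)>0$ for all exceptional $E$.
\item[(iii)] $Y$ is terminal if and only if $\beta(E)>0$ for all exceptional $E$ and $Y$ is smooth over the generic point of each prime divisor of $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Under restriction to $\CC(B)$, the transcendence degree of the residue field drops by at most one. So the restricted valuation is divisorial \cite[Lemma 2.45]{KM}.

Let $t$ be an equation of $E$ and $\omega_E$ a generator of $K_{B_1}$ at the generic point of $E$. Put $n=\lceil\beta(E)\rceil$. In the trivialization $t^n\omega_E$, the coefficients of the Weierstrass equation satisfy
\[
\min\{\ord_E(\tilde f)/4,\ \ord_E(\tilde g)/6\}=n-\beta(E)\in[0,1).
\]
They therefore define a minimal Weierstrass model $W$ over $\OO_{B_1,E}$, which has at worst Du Val singularities. The form $\omega_E\wedge dx/y$ generates $\omega_W$, so it has non-negative order along $F$. Since $\Omega=t^n\,\omega_E\wedge dx/y$, we obtain \eqref{eq:disc}. Equality holds for the closed fiber $F_E$ of $W$.

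A divisor that dominates $B$ is a point of the generic fiber, so it is not exceptional over $Y$. If $E$ is exceptional over $B$, then $F_E$ is exceptional over $Y$, because $\pi$ has one-dimensional fibers. This gives (i) and (ii). It also gives (iii), since a terminal variety is smooth in codimension two.
\end{proof}

\section{F-theory Uplifts over Terminal Threefolds}\label{sec:uplifts}

\subsection{Classification of Terminal Uplifts}

At a quotient point $\frac1k(1,a,k-a)$ with $0<a<k$, give the coordinates $(u_1,u_2,u_3)$ of the cover the integer weights $(1,a,k-a)$. We write $\wt\phi$ for the least weight of a monomial of $\phi$.

\begin{theorem}\label{thm:class}
Let $Y\to B$ be a Weierstrass model over a normal threefold with $K_B$ $\QQ$-Cartier.
\begin{enumerate}
\item If $Y$ is terminal, then $B$ is terminal and all its points have index at most $6$.

\item Let $B$ be projective and terminal, with $h^i(\OO_B)=0$ for $i>0$ and with $\OO_B(-6K_B)$ globally generated. For general $(f,g)$, the fourfold $Y$ is canonical, is smooth over the smooth locus of $B$, and has $h^i(\OO_Y)=0$ for $0<i<4$. It is terminal if and only if all points of $B$ have index at most $6$.

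\item $Y$ has only terminal quotient singularities if and only if it is smooth over the smooth locus of $B$ and each singular point of $B$ is a terminal quotient point such that either
\begin{enumerate}
\item[(a)] $k\in\{2,3,4,6\}$ and the fiber of $\tilde Y$ over $0$ is smooth, or
\item[(b)] $k=5$ and $d\tilde g(0)\neq0$.
\end{enumerate}
In case (b) the fiber of $\tilde Y$ is cuspidal. The fiber of $Y$ then contains exactly two singular points of $Y$, of types $\frac15(1,4,1,4)$ and $\frac15(1,4,2,3)$.

\item Let $P\in B$ be a terminal quotient point of index $k\ge2$, and let $(f,g)$ be arbitrary. Then
\begin{equation}\label{eq:46}
\wt\tilde f<4\quad\text{or}\quad\wt\tilde g<6
\end{equation}
if and only if, over some neighborhood of $P$, the fourfold $Y$ is canonical and all its crepant divisors dominate divisors of $B$.
\end{enumerate}
\end{theorem}

\paragraph{1. The bound on the index.}
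By Lemma~\ref{lem:disc}(iii) and \eqref{eq:gap}, every exceptional divisor over $B$ has discrepancy at least $1/6$. So $B$ is terminal, and (T2) gives $k\le6$.

\paragraph{2.a. Singularities of the general model.}
The system $|-6K_B|$ is free on the smooth locus of $B$. Over that locus $Y$ is smooth, by Bertini's theorem in the affine chart \eqref{eq:W} and because $\pi$ is smooth along the zero section.

Choose a log resolution $\mu:B_1\to B$ of $B$ and of this system that is an isomorphism over the smooth locus. Let $E_i$ be its exceptional divisors and $a_i>0$ their discrepancies. For general $g$ we have $\mu^*\dv g=M+\sum d_iE_i$ with $M$ smooth, and
\begin{equation}\label{eq:pull}
K_{B_1}+\tfrac16M=\mu^*\bigl(K_B+\tfrac16\dv g\bigr)+\sum\bigl(a_i-\tfrac16d_i\bigr)E_i .
\end{equation}
Let $E_i$ lie over a point of index $k$, and take $s$ as in (T3). By global generation, $d_i$ is at most the order along $E_i$ of the pullback of any local member of $|-6K_B|$. The section $s^6$ gives $d_i\le6a_i$. If $k\le6$, we can instead multiply $s^{6-k}$ by a local generator of $\OO_B(-kK_B)$, which gives $d_i\le(6-k)a_i<6a_i$.

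The pair $(B_1,\frac16M)$ is terminal. So \eqref{eq:pull} and \eqref{eq:beta} give $\beta(E)\ge0$ for all exceptional $E$, with strict inequality when all indices are at most $6$. By Lemma~\ref{lem:disc}, $Y$ is canonical, and it is terminal in the latter case. The converse is part 1.

\paragraph{2.b. Cohomology.}
This step is as in \cite{MFM}. Taking invariants of the direct images for the family \eqref{eq:W} gives $\pi_*\OO_Y=\OO_B$ and $R^1\pi_*\OO_Y=\omega_B$. Since $B$ is Cohen--Macaulay, $h^j(\omega_B)=h^{3-j}(\OO_B)$. The Leray spectral sequence then gives $h^i(\OO_Y)=0$ for $0<i<4$.

\paragraph{3.a. The covers are smooth.}
Suppose that $Y$ has only terminal quotient singularities. By part 1 and (T1), each $\tilde U$ has at worst a hypersurface singularity, so $\tilde Y$ is a local complete intersection. The map $\tilde Y\to Y$ is \'etale in codimension one. Hence every germ of $\tilde Y$ has the form $\CC^4/H$. Because $Y$ is terminal, $H$ acts freely outside a subset of codimension at least three.

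By Grothendieck's purity theorem \cite[Exp.~X, Theorem 3.4]{SGA2}, a normal finite cover of a normal local complete intersection is \'etale if it is \'etale outside codimension three. So $H$ is trivial and $\tilde Y$ is smooth. Since $\tilde Y\to\tilde U$ is faithfully flat, $\tilde U$ is smooth too. Thus every singular point of $B$ is a quotient point with $2\le k\le6$.

\paragraph{3.b. The possible fibers.}
At such a point we show that $\tilde Y$ is smooth along the fiber over $0$ exactly in cases (a) and (b). If this fiber is singular, its singular point is unique and so is fixed by $\ZZ_k$. The differential of \eqref{eq:W} at that point is a combination of the $du_i$ of character $6$.

For $k\in\{2,3,4,6\}$ the $u_i$ have characters $\pm1$, and $6\not\equiv\pm1$. So the differential vanishes, and $\tilde Y$ is smooth along the fiber only when the fiber is smooth. For $k=5$ the characters force $\tilde f(0)=\tilde g(0)=0$. The fiber is $y^2=x^3$, and $\tilde Y$ is smooth at the cusp exactly when $d\tilde g(0)\ne0$.

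\paragraph{3.c. The singular points.}
In case (a), $\ZZ_k$ acts faithfully on the elliptic curve, with tangent character $-1$. This gives the points $\frac1\ell(1,1,-1,-1)$ found in \cite{MFM}, whose orders $\ell$ are listed in Table~\ref{tab:types}.

In case (b), the smooth part of the fiber is an affine line with coordinate $x/y$, of character $-1$. Its only fixed point lies on the zero section and has type $\frac15(1,-1,a,-a)$. At the cusp, the equation eliminates one coordinate of character $6\equiv1$ and leaves the type $\frac15(a,-a,2,3)$. For $a=\pm1$ and for $a=\pm2$ these are the two stated types, in opposite orders.

In all cases, every non-trivial element of a stabilizer has an isolated fixed point and age $2$. The Reid--Tai criterion \cite{Reid} shows that the singularities are terminal, which completes part 3.

\paragraph{4. The weighted $(4,6)$ criterion.}
Let $B_1\to B$ be the Kawamata blow-up, which has weights $\frac1k(1,a,k-a)$. Its exceptional divisor $E$ has discrepancy $1/k$, so
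\[
\beta(E)=\frac1k\Bigl(1-\min\Bigl\{\frac{\wt\tilde f}4,\frac{\wt\tilde g}6\Bigr\}\Bigr).
\]
If \eqref{eq:46} fails, then $F_E$ lies over $P$ and has discrepancy at most zero.

For the converse we prove the following claim by induction on $k$. \emph{If $\phi$ is semi-invariant and $d=\wt\phi<n$, then $D=\frac1n\dv\phi$ has coefficients less than one and $(B,D)$ is terminal near $P$.} The first assertion holds because the multiplicity of $\phi$ is at most $d$. The induction starts at a smooth point, where a divisor of multiplicity less than one gives a terminal pair.

Let $D_1$ be the strict transform of $D$. Then $K_{B_1}+D_1$ is the pullback of $K_B+D$ plus $\frac{n-d}{nk}E$. This coefficient is positive, so it suffices to show that $(B_1,D_1)$ is terminal along $E$.

The $u_2$-chart of $B_1$ is $\frac1a(1,-k,k-a)$, with coordinates $(u_1,\epsilon,u_3)$ and $E=\{\epsilon=0\}$. On $E$, the equation of $nD_1$ restricts to a non-zero polynomial whose monomials $u_1^iu_3^l$ satisfy $i+(k-a)l=d-aj\le d$ for some $j\ge0$. Its multiplicity at every point is thus at most $d$, which handles the smooth points of the chart. If $a>1$, the origin is a quotient point of index $a$. There $u_1$ has weight $1$ and $u_3$ has weight $(k-a)\bmod a$, which is at most $k-a$. So the equation again has weight at most $d$, and the induction applies. The $u_3$-chart is symmetric, and the $u_1$-chart is smooth and is treated in the same way.

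Now apply the claim to $(\phi,n)=(\tilde f,4)$ or $(\tilde g,6)$. Near $P$ we get $\beta>-1$ on the divisors of $B$ and $\beta>0$ on the exceptional ones. Lemma~\ref{lem:disc} completes the proof. \qed

\medskip
Since $\wt\tilde f\equiv4$ and $\wt\tilde g\equiv6$ modulo $k$, condition \eqref{eq:46} never holds for $k\ge7$. For $k\le6$ it allows seven-branes through the singular point. For instance, take $a=1$ and let $(\tilde f,\tilde g)$ be $(u_1^i,0)$ or $(0,u_1^j)$ with a positive exponent. Condition \eqref{eq:46} then leaves the fiber types $IV,I_0^*,IV^*$ for $k=2$, the types $III,I_0^*$ for $k=3$, type $IV$ for $k=4$, and type $II$ for $k=5$. This is the list of $\mathcal N=2$ S-folds in \cite{AGS,GMTZ}.

\subsection{Farey Splitting of Points of Higher Index}

The reduced fractions in $[0,\frac12]$ with denominator at most six are
\begin{equation}\label{eq:Farey}
\frac01<\frac16<\frac15<\frac14<\frac13<\frac25<\frac12 .
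\end{equation}
Let $P$ have type $(b,k)$ with $k\ge7$, and let $p/q<b/k<p'/q'$ be its neighbors in this list. They satisfy $p'q-pq'=1$ and $q+q'\ge7$. Hence
\begin{equation}\label{eq:mm}
(b,k)=m\,(p,q)+m'(p',q'),\qquad m=p'k-q'b,\quad m'=qb-pk,
\end{equation}
where $m$ and $m'$ are coprime positive integers.

\begin{theorem}\label{thm:split}
There is a projective birational morphism $\mu:B'\to B$, an isomorphism away from $P$, with the following properties.
\begin{enumerate}
\item It has $\frac12(m+1)(m'+1)-1$ exceptional divisors. Over $P$, the threefold $B'$ is smooth except for $m$ points of type $(p,q)$ and $m'$ points of type $(p',q')$.
\item We have $\mu_*\OO_{B'}(-nK_{B'})=\OO_B(-nK_B)$ for $1\le n\le6$, and $R^i\mu_*\OO_{B'}(-K_{B'})=0$ for $i>0$. So every Weierstrass model $Y\to B$ is crepant birational to the Weierstrass model $Y'\to B'$ with the same $(f,g)$.
\item Let $V_4$ and $V_6$ be finite-dimensional spaces of sections that generate $\OO_B(-4K_B)$ and $\OO_B(-6K_B)$ at $P$. For general $(f,g)\in V_4\times V_6$, the fourfold $Y'$ has only terminal quotient singularities over a neighborhood of $\mu^{-1}(P)$.
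\end{enumerate}
\end{theorem}

Part 3 is local at $P$, so it allows gauge sectors elsewhere on $B$.

\paragraph{1. The fan.}
In $\ZZ^3$, with coordinates $(s,t,h)$, let $\sigma$ be the cone generated by $e=(0,-1,0)$, $(k,b,1)$ and $(0,0,1)$. It has index $k$, and
\[
(1,0,1)=\tfrac bk\,e+\tfrac1k(k,b,1)+\tfrac{k-1}k(0,0,1).
\]
So $\sigma$ defines a point of type $(b,k)$. Put
\[
v_i=(iq,ip,1)\quad(0\le i\le m),\qquad v_{m+j}=v_m+j(q',p',0)\quad(0\le j\le m').
\]
By \eqref{eq:mm}, $v_{m+m'}=(k,b,1)$. Let $T$ be the triangle with vertices $v_0,v_m,v_{m+m'}$. We call the two edges through $v_m$ its \emph{lower edges}.

Star-subdivide $\sigma$ first at $v_m$, and then at the remaining lattice points of $T$. The maximal cones are now the cones $\tau_i=\langle e,v_{i-1},v_i\rangle$ and the cones over a triangulation of $T$ that uses all its lattice points. The latter are smooth. After a shear, $\tau_i$ has the same form as $\sigma$ with $(b,k)$ replaced by $(p,q)$ if $i\le m$, and by $(p',q')$ if $i>m$.

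In the basis $(q,p),(q',p')$, the triangle $T$ has vertices $(0,0),(m,0),(m,m')$. By Pick's formula it contains $\frac12(m+1)(m'+1)+1$ lattice points. All of them except $v_0$ and $v_{m+m'}$ lie in the interior of $\sigma$. The toric morphism is therefore projective and an isomorphism away from the origin. It is the blow-up of an ideal supported at the origin, and transporting this ideal to $P$ defines $\mu$.

\paragraph{2.a. Sections lift.}
The monomial sections of $-nK$ are the integral linear forms $\lambda=\alpha s+\gamma t+\kappa h$ with $\lambda\ge-n$ on all ray generators. Suppose that this holds at $e$, $v_0$ and $v_{m+m'}$, with $n\le6$. The condition at $e$ says that $\gamma\le6$.

If $\lambda(v_m)<-n$, then $\lambda$ decreases along the first lower edge and increases along the second. Thus $\alpha q+\gamma p\le-1$ and $\alpha q'+\gamma p'\ge1$. This gives
\[
\gamma=q(\alpha q'+\gamma p')-q'(\alpha q+\gamma p)\ge q+q'\ge7,
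\]
a contradiction. So $\lambda\ge-n$ at $v_m$, and by convexity on all of $T$. This proves the equality of sheaves. The models $Y$ and $Y'$ agree away from $P$ and have the same form $\Omega$.

\paragraph{2.b. Some explicit monomials.}
Let $D_e$ be the divisor of the ray $e$, and let $\xi$ be its coordinate on the smooth cover of a chart $\tau_i$. The form $-nh$ is a section of $-nK$ with divisor $nD_e$. Hence $-K\sim D_e$ locally over $P$, and this section is a unit on the charts over $T$.

Next take a lower edge, say with direction $(q,p)$, and a lattice point $(s_0,t_0,1)$ on it. The form $\lambda_0=q(t-t_0h)-p(s-s_0h)$ vanishes on this edge, is non-negative on $T$, and has $\lambda_0(e)=-q$. So for $0\le jq\le n$ the form $-nh+j\lambda_0$ is a section of $-nK$. On every chart $\tau_i$ along the edge it equals
\begin{equation}\label{eq:mono}
\xi^{\,n-jq}.
\end{equation}
The same holds for the other lower edge, with $q'$ in place of $q$.

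Taking $n=q$ and $j=1$, we see that on every chart some positive multiple of $-K$ has a section that is a unit. Thus $-K_{B'}$ is $\mu$-nef. Demazure vanishing \cite[Theorem 9.2.3]{CLS} gives the statement about $R^i\mu_*$.

\paragraph{3.a. The base locus.}
By step 3.b of the previous proof, it suffices to show that the covers $\tilde Y'$ are smooth. We work on the orbifold charts of $B'$. By Bertini's theorem, smoothness holds away from the base locus $Z$ of $V_6$. Over $z\in Z$ the fiber is $y^2=x^3+\tilde f(z)x$. So it remains to show that
\begin{equation}\label{eq:need}
\tilde f(z)\ne0\quad\text{or}\quad d\tilde g(z)\ne0\qquad\text{for every }z\in Z .
\end{equation}

By part 2, every monomial section of $-nK_{B'}$ for $n=4,6$ is an $\OO_{B,P}$-linear combination of elements of $V_n$. So $Z$ is torus invariant and lies over $P$. By step 2.b, it misses the charts over $T$ and the charts $\tau_i$ whose index divides $6$. It therefore consists of fixed points of index $4$ or $5$, and of curves $C_i=D_e\cap D_{v_i}$ that join two such points.

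At a point of index $4$, the monomial \eqref{eq:mono} with $n=4$ and $j=1$ is a unit. So the general $f$ does not vanish there. At a point of index $5$, all sections of $-6K$ vanish, and \eqref{eq:mono} with $n=6$ and $j=1$ equals $\xi$. So the general $g$ has $\partial_\xi\tilde g\ne0$ there. This proves \eqref{eq:need} at the fixed points.

\paragraph{3.b. The curves.}
The wall relations are $v_{i-1}+v_{i+1}=2v_i$ for $i\ne m$, and $q'v_{m-1}+qv_{m+1}+e=(q+q')v_m$. They give
\[
-K\cdot C_i=0\quad(i\ne m),\qquad -K\cdot C_m=\frac1{qq'} .
\]
Let $C_i\subset Z$. There are three cases, according to the indices of its two fixed points.
\begin{itemize}
\item \emph{Indices $4,4$.} The restriction of $f$ is a non-zero section of a line bundle of degree zero, so it vanishes nowhere.
\item \emph{Indices $5,4$.} The restriction of $f$ is a non-zero section of degree $4/20=1/5$. Its character forces a zero at the point of index $5$, which contributes at least $1/5$. So it has no other zero.
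\item \emph{Indices $5,5$.} On $D_{v_i}$ the section $g$ is divisible by $\xi$. The quotient restricts on $C_i$ to a section of $-6K-D_e\sim-5K$, which has degree zero. It is non-zero at the fixed points, so $d\tilde g\ne0$ along all of $C_i$.
\end{itemize}
Thus \eqref{eq:need} holds in every case. \qed

\subsection{Bases of Arbitrary Elliptic Calabi--Yau Varieties}

The bound in Theorem~\ref{thm:class} applies to all elliptic Calabi--Yau fourfolds with a section, whatever their gauge sectors and non-minimal loci.

\begin{theorem}\label{thm:all}
Let $X$ be a projective variety with canonical singularities and $K_X\sim0$. Let $X\to S$ be an elliptic fibration with a rational section over a normal projective variety. Then $X$ is crepant birational over $S$ to a canonical Weierstrass model $Y\to B$ with the following properties.
\begin{enumerate}
\item $B$ is $\QQ$-factorial, $B\to S$ is projective and birational, and every crepant divisor over $Y$ dominates a divisor of $B$.
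\item Every exceptional divisor over $B$ has discrepancy at least $1/6$. If $\dim X=4$, then $B$ is terminal with all indices at most $6$.
\end{enumerate}
The base $B$ is unique up to isomorphism in codimension one.
\end{theorem}

\begin{proof}
Write the generic fiber as $y^2=x^3+f_0x+g_0$. The volume form of $X$ is $\Omega=\omega\wedge dx/y$ for a rational top form $\omega$ on $S$. Put $f=f_0\omega^{-4}$ and $g=g_0\omega^{-6}$. The first expression in \eqref{eq:beta} and the proof of \eqref{eq:disc} use only these birational data.

Since $X$ is canonical, $\beta(E)>-1$ for all $E$. A prime divisor $E\subset S$ is dominated by a prime divisor of $X$, along which $\Omega$ has order zero. So \eqref{eq:disc} gives $\beta(E)\le0$ for such $E$, and $f,g$ are regular on $S$.

Let $D=\frac1{12}\dv(f^3+cg^2)$ for general $c\in\CC$. Then $D\ge0$ and $K_S+D\sim_\QQ0$. Take a log resolution of $S$ and of the pencil spanned by $f^3$ and $g^2$. The crepant boundary has coefficient $1/12$ along the smooth moving part, and coefficients $-\beta(E_i)<1$ elsewhere. So $(S,D)$ is klt. Moreover $a(E;S,D)\le\beta(E)$ for all $E$.

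It follows that only finitely many exceptional divisors have $\beta\le0$ \cite[Proposition 2.36]{KM}, and that all of them have non-positive discrepancy for $(S,D)$. By \cite[Corollary 1.4.3]{BCHM}, there is a $\QQ$-factorial projective model $B\to S$ that extracts exactly these divisors. The prime divisors of $B$ are then exactly those with $\beta\le0$. So $f$ and $g$ are regular on $B$, and they define $Y$. Parts 1 and 2 follow from Lemma~\ref{lem:disc}, \eqref{eq:gap} and (T2).

Conversely, Lemma~\ref{lem:disc}(ii) forces the prime divisors of any such base to be those with $\beta\le0$. This gives uniqueness.
\end{proof}

\section{Stringy Corrections and the D3-brane Tadpole}\label{sec:tadpole}

We use Batyrev's stringy $E$-function $E_{\st}$ and stringy Euler characteristic $\chi_{\st}$ \cite{Batyrev}. They can be computed on a common log resolution, so crepant birational projective varieties have the same invariants. We adopt from \cite{MFM} the physical prescription that, without discrete torsion,
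\begin{equation}\label{eq:tad}
n_{\mathrm{D3}}+\frac12\int G_4\wedge G_4=\frac{\chi_{\st}(Y)}{24}.
\end{equation}
The theorem below concerns the right-hand side and does not depend on this prescription.

\begin{theorem}\label{thm:tadpole}
Let $B$ be a projective threefold with terminal quotient points and $h^i(\OO_B)=0$ for $i>0$. Let $Y\to B$ be a Weierstrass model, and assume one of the following:
\begin{enumerate}
\item[(a)] $Y$ has only terminal quotient singularities;
\item[(b)] $\OO_B(-4K_B)$ and $\OO_B(-6K_B)$ are globally generated and $(f,g)$ is general.
\end{enumerate}
Let $Y'\to B'$ be obtained by splitting all points of index at least $7$, and let $N_k$ be the number of points of index $k$ on $B'$. Then \eqref{eq:main} holds, and
\begin{equation}\label{eq:Est}
E_{\st}(Y;u,v)=E(Y';u,v)+(4N_2+6N_3+7N_4+8N_5+8N_6)\,u^2v^2 .
\end{equation}
In particular, $\chi_{\st}(Y)/24$ is an integer if and only if $4$ divides $N_4$.
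\end{theorem}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c|c}
$(b,k)$ & Fiber of $\tilde Y$ & Orders $\ell$ & $\sum(\ell-1)$ & $\sum(\ell-1/\ell)$ & $\Phi(b,k)$\\ \hline\hline
$(1,2)$ & smooth & $2,2,2,2$ & $4$ & $6$ & $7$\\
$(1,3)$ & smooth & $3,3,3$ & $6$ & $8$ & $9$\\
$(1,4)$ & smooth & $2,4,4$ & $7$ & $9$ & $39/4$\\
$(1,5)$ & cuspidal & $5,5$ & $8$ & $48/5$ & $10$\\
$(2,5)$ & cuspidal & $5,5$ & $8$ & $48/5$ & $16$\\
$(1,6)$ & smooth & $2,3,6$ & $8$ & $10$ & $10$
\end{tabular}
\caption{The six kinds of orbifold points in Theorem~\ref{thm:class}, with the orders $\ell$ of the singular points of $Y$ above them.}
\label{tab:types}
\end{table}

\paragraph{Proof in case (a).}
Here $B'=B$, and all singular points appear in Table~\ref{tab:types}. By the McKay correspondence \cite{DL}, a singular point of order $\ell$ adds $(\ell-1)u^2v^2$ to the $E$-polynomial, since its non-trivial elements have age $2$. This gives \eqref{eq:Est}.

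Such a point counts $\ell$ in $\chi_{\st}$ and $1/\ell$ in the Gauss--Bonnet integral over the orbifold $\mathcal Y$ \cite{Satake}. In every row of the table, including those with $k=5$, we have $\sum(\ell-1/\ell)=12(1-1/k)$. Hence
\begin{equation}\label{eq:corr}
\chi_{\st}(Y)=\int_{\mathcal Y}c_4+12\sum\Bigl(1-\frac1k\Bigr).
\end{equation}

The orbifold $\mathcal Y$ is a smooth Weierstrass hypersurface in a $\PP^2$-bundle over $\mathcal B$. The computation of \cite{SVW} uses only adjunction and the projective bundle relation, so it applies in the rational cohomology of $\mathcal B$. It gives $\int_{\mathcal Y}c_4=\int_{\mathcal B}(12c_1c_2+360c_1^3)$. With the first formula in \eqref{eq:RR}, we obtain
\[
\chi_{\st}(Y)=288+360(-K_B)^3-12\sum(k-1).
\]
We eliminate $(-K_B)^3$ using the second formula in \eqref{eq:RR}:
\begin{equation}\label{eq:small}
\frac{\chi_{\st}(Y)}{24}=30\,\chi(B,-K_B)-78+\sum\Bigl(\frac{15\,b(k-b)}k-\frac{k-1}2\Bigr).
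\end{equation}
The summand takes the values in the last column of Table~\ref{tab:types}, and it vanishes at $(0,1)$. These are also the values of \eqref{eq:Phi}.

\paragraph{Proof in case (b).}
At a point of index at most $6$, global generation gives $\tilde g(0)\ne0$ if $k$ divides $6$, $\tilde f(0)\ne0$ if $k=4$, and $d\tilde g(0)\ne0$ if $k=5$. So the general $(f,g)$ satisfies the conditions of Theorem~\ref{thm:class}.3 there. Together with Theorems~\ref{thm:class}.2 and \ref{thm:split}, this shows that $Y'$ has only terminal quotient singularities and is crepant birational to $Y$. Both bases have rational singularities, so $h^i(\OO_{B'})=h^i(\OO_B)$. Thus case (a) applies to $Y'$, and $\chi(B',-K_{B'})=\chi(B,-K_B)$ by Theorem~\ref{thm:split}.2.

A point of type $(b,k)$ with $k\ge7$ therefore contributes $m\Phi(p,q)+m'\Phi(p',q')$. The four linear forms in \eqref{eq:Phi} attain the minimum when $b/k$ lies in $[0,\frac15]$, $[\frac15,\frac14]$, $[\frac14,\frac13]$ and $[\frac13,\frac12]$, respectively. So $\Phi$ is linear between neighbors in \eqref{eq:Farey}, and by \eqref{eq:mm} the contribution equals $\Phi(b,k)$.

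Finally, the only non-integral value of $\Phi$ in the table is $39/4$. This gives the last assertion. \qed

\medskip
As in \cite{MFM}, we assign to a singular point the D3-brane charge $-\delta/24$, where $\delta$ is its contribution to $\chi_{\st}(Y)-\int_{\mathcal B}(12c_1c_2+360c_1^3)$. By \eqref{eq:main} and \eqref{eq:RR},
\begin{equation}\label{eq:delta}
\delta(b,k)=24\,\Phi(b,k)-\frac{360\,b(k-b)}k+12\Bigl(k-\frac1k\Bigr).
\end{equation}
For $k\le6$ this is $12(1-1/k)$. Both $\ZZ_5$ points thus have charge $-2/5$, the value used in \cite{GMTZ} for the $\mathcal N=2$ one. From $k=7$ on, the charge depends on $b$: the values of $\delta(b,7)$ for $b=1,2,3$ are $96/7$, $18$ and $120/7$.

The first of these values can be checked without Theorem~\ref{thm:split}. At $\frac17(1,1,6)$ the general $\tilde g$ has a linear term in $u_3$, so $\tilde Y$ is smooth. It has two isolated fixed points, of types $\frac17(1,1,2,3)$ and $\frac17(1,1,6,6)$. They contribute $2(7-\frac17)=96/7$.

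\section{Compact Examples}\label{sec:examples}

Table~\ref{tab:ex} evaluates \eqref{eq:main} on seven bases. Its first two rows reproduce the values in \cite{MFM}. The theorem of \cite{MFM} does not apply to the others.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{c|c|c|c|c}
$B$ & Types $(b,k)$ & $\chi(B,-K_B)$ & $\chi_{\st}(Y)$ & $\chi_{\st}(Y)/24$\\ \hline\hline
$\PP_{[1,1,1,2]}$ & $(1,2)$ & $34$ & $22776$ & $949$\\
$\PP_{[1,1,2,3]}$ & $(1,2),(1,3)$ & $31$ & $20832$ & $868$\\
$\PP_{[1,2,3,5]}$ & $(1,2),(1,3),(2,5)$ & $24$ & $16176$ & $674$\\
$\PP_{[1,3,4,5]}$ & $(1,3),(1,4),(2,5)$ & $20$ & $13362$ & $2227/4$\\
$\PP_{[2,3,5,7]}$ & $(1,2),(1,3),(1,5),(2,7)$ & $13$ & $8562$ & $1427/4$\\
$\PP_{[3,4,5,7]}$ & $(1,3),(1,4),(2,5),(3,7)$ & $9$ & $5994$ & $999/4$\\
$B_{15}\subset\PP_{[1,1,3,5,6]}$ & $(1,3),(1,3),(1,6)$ & $2$ & $240$ & $10$
\end{tabular}
\caption{General Weierstrass models over terminal Fano threefolds.}
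\label{tab:ex}
\end{table}

The weighted projective spaces satisfy hypothesis (b) of Theorem~\ref{thm:tadpole}. Indeed, any product of $w_i$ coordinates has a non-trivial $\ZZ_{w_i}$-invariant subproduct. So on the chart $z_i\ne0$, the sheaf $\OO(d)$ is generated by monomials in the other coordinates of degree at most $(w_i-1)\max_{j\ne i}w_j$. In each case this bound is less than $4\sum w_j$. For $d=4\sum w_j$ and $d=6\sum w_j$, multiplying by a power of $z_i$ therefore makes each generator a global section.

\paragraph{Example: a $\ZZ_5$ S-fold.}
Over $\PP_{[1,2,3,5]}$, the coefficient $g$ has degree $66$. It contains $z_1z_4^{13}$, where $z_1$ and $z_4$ have weights $1$ and $5$. So $Y$ contains an O3-plane, a $\ZZ_3$ S-fold and a $\ZZ_5$ S-fold.

As a check, $Y$ is crepant birational to the quasi-smooth hypersurface $\PP_{[1,2,3,5,22,33]}[66]$. Let $J(d)$ be the number of pairs that generate $\ZZ_d$. Vafa's formula \cite{Vafa} for the orbifold Euler characteristic of this hypersurface reads
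\[
\frac1{66}\sum_{d\mid66}J(d)\prod_{i:\ d\mid w_i}\Bigl(1-\frac{66}{w_i}\Bigr).
\]
The terms of the sum for $d=1,2,3,6,11,22,33,66$ are
\[
1065792,\quad 192,\quad 168,\quad 24,\quad 240,\quad -720,\quad -960,\quad 2880 .
\]
They add up to $66\cdot16176$, in agreement with Table~\ref{tab:ex}.

\paragraph{Example: points of index seven.}
On $\PP_{[2,3,5,7]}$ we have $(2,7)=(1,4)+(1,3)$, and on $\PP_{[3,4,5,7]}$ we have $(3,7)=(2,5)+(1,2)$. In each case one blow-up of the base gives a fourfold with terminal quotient singularities and $N_4=1$. So \eqref{eq:tad} has no solution with $G_4=0$ and integral $n_{\mathrm{D3}}$. In the first case the responsible $\ZZ_4$ S-fold appears only after the splitting.

\paragraph{Example: a $\ZZ_6$ S-fold.}
The general hypersurface $B_{15}\subset\PP_{[1,1,3,5,6]}$ is a terminal Fano threefold with $-K=\OO(1)$ and the singular points listed in the table \cite{IF}. The monomials of degree $6$ vanish simultaneously only at the coordinate point of weight $5$, which does not lie on $B_{15}$. So $-6K$ is Cartier and free. The general $Y$ is then smooth over the smooth locus, and $\tilde g(0)\ne0$ at the three singular points. Theorem~\ref{thm:class}.3 and case (a) of Theorem~\ref{thm:tadpole} apply.

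\paragraph{Sharpness.}
The bases $\PP_{[1,3,4,5]}$, $\PP_{[1,2,3,5]}$ and $B_{15}$ carry terminal Weierstrass models, so they are the bases of Theorem~\ref{thm:all} for these fibrations. They are $\QQ$-factorial of Picard number one, so they admit no other projective $\QQ$-factorial model that is isomorphic in codimension one. Hence each index $2,3,4,5,6$ is unavoidable for some elliptic Calabi--Yau fourfold, and the constant $1/6$ is optimal.

\section{Conclusions}\label{sec:concl}

The orders $2,3,4,6$ of \cite{MFM} come from the automorphisms of a smooth elliptic curve. Terminality of the fourfold imposes a different condition, namely that the index is at most six. It admits non-quotient points, and it admits order five on a cuspidal fiber. Quotient points of higher index are composites of the six kinds in Table~\ref{tab:types}, and their tadpole contribution is the piecewise linear function \eqref{eq:Phi}.

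Our results leave the following questions open.
\begin{itemize}
\item Theorems~\ref{thm:class} and \ref{thm:all} cover non-quotient terminal points, but we have proved the explicit splitting and the tadpole formula only for quotient points.
\item Criterion \eqref{eq:46} allows gauge divisors through an orbifold point. We have not computed the tadpole of those models.
\item When $4$ does not divide $N_4$, the tadpole is fractional. It remains to determine which fluxes or discrete torsion can cancel it.
\end{itemize}

\end{document}
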